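# Rapid growth in finite simple groups by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebeck, Schul and Shalev proved that small normal subsets $A,B$ of a finite simple group satisfy $|AB|\ge(|A||B|)^{1-\varepsilon}$. We give a short proof by double counting. It uses no centralizer orders, Jordan forms or zeta functions, and it treats all classical groups, in all characteristics, at once.

## 1. Introduction

Simple groups are nonabelian. A subset is *normal* if it is closed under conjugation. We give a new proof of the following theorem.

**Theorem 1** (Liebeck–Schul–Shalev [LSS]). *For every $0<\varepsilon<1$ there are $\delta>0$ and $m\in\mathbb N$ such that the following hold in every finite simple group $G$.*

*(a) If $A,B$ are nonempty normal subsets with $|A|,|B|\le|G|^\delta$, then $|AB|\ge(|A||B|)^{1-\varepsilon}$.*

*(b) Under the same hypothesis, $AB$ contains a single conjugacy class of size at least $(|A||B|)^{1-\varepsilon}$.*

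*(c) Every normal subset $A$ satisfies $A^m=G$ or $|A^2|\ge|A|^{2-\varepsilon}$.*

This comprises Theorems 1.1–1.3 of [LSS] and the strengthening stated after them.

### Previous work

Growth with an exponent slightly larger than 1 was proved by Shalev [Sh] and by Gill, Pyber, Short and Szabó [GPSS].

The proof of Theorem 1 in [LSS] first reduces to single classes, using a theorem of Liebeck and Shalev on the sum $\sum_C|C|^{-s}$ over conjugacy classes. It then exhibits one class in the product and compares its size with the sizes of the two factors. For classical groups this needs asymptotically matching upper and lower bounds on the logarithms of class sizes. These are derived type by type from the Jordan decomposition and the orders of unipotent centralizers, with additional work in characteristic 2.

Dona, Maróti and Pyber [DMP] later considered the stronger inequality $|AB|\ge|A||B|^{1-\varepsilon}$, which we discuss in Section 6. Their argument quotes both the reduction and the class size estimates of [LSS]. I know of no earlier proof that avoids these ingredients.

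### What is new

We count pairs instead of computing class sizes. Suppose that a proportion at least $p$ of the pairs $(a,b)\in A\times B$ are declared *good*, and that no element is the product of more than $M$ good pairs. Then

$$|AB|\ \ge\ \frac pM\,|A||B|. \tag{1}$$

Since $B$ is normal, the first condition holds if, for each fixed $(a,b)$, the pair $(a,gbg^{-1})$ is good with probability at least $p$ for uniformly random $g\in G$.

The main term $|A||B|$ in (1) never has to be estimated. We only need the loss $M/p$ to be small in comparison, and a crude lower bound on class sizes is enough for that. So no reduction to classes, upper bound on class sizes or sharp constant is required. The result is explicit.

**Theorem 2.** *Let $A,B$ be nonempty normal subsets of $G$ with $|A|,|B|\le|G|^\delta$.*

*(i) If $G=\mathrm{Alt}(n)$, $n\ge2^{20}$ and $\delta\le1/8$, then $|AB|\ge(|A||B|)^{1-12/\log_2n}$.*

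*(ii) If $G$ is a simple classical group of dimension $n\ge160$ and $\delta\le1/800$, then $|AB|\ge(|A||B|)^{1-25600\,\delta}$.*

The constants are not optimized. The proof of Theorem 2 uses only the basic geometry of forms recalled in Section 3. To deduce Theorem 1 we use, as [LSS] does, the classification of finite simple groups and the standard bound on their minimal degrees to discard groups of bounded rank. The covering theorem of Liebeck and Shalev is used, again as in [LSS], only for the alternative $A^m=G$ in (c).

The use of supports, and of two elements placed in independent position, comes from [LSS]. Bounds like Lemma 4 below are known; see [LSS, §3] and [LT, §6]. Larsen and Tiep [LT, §2] also use Witt's theorem to follow the action of conjugates on tuples of vectors. Our notion of a good pair of matrices is the classical condition for additivity of rank [MS]. No result of these three papers is used.

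## 2. Alternating groups

We prove Theorem 2(i). The *support* of a permutation is the set of points it moves.

**Class sizes.** If $x\in G$ moves $s$ points, then

$$|x^G|\ge n^{3s/10}. \tag{2}$$

Indeed, a cycle of length $l\ge2$ contains $\lfloor l/2\rfloor\ge l/3$ disjoint pairs $\{v,xv\}$. So for $k=\lceil s/3\rceil$ there are $2k$ distinct points $v_1,xv_1,\dots,v_k,xv_k$. Since $2k\le3n/4$, the group $G$ is $2k$-transitive.

Given distinct points $w_1,\dots,w_k$ outside $\{v_1,\dots,v_k\}$, choose $g\in G$ fixing each $v_i$ and sending $xv_i$ to $w_i$. Then $gxg^{-1}$ sends $v_i$ to $w_i$, so different tuples $(w_i)$ give different conjugates. Hence $|x^G|\ge(n-2k)^k\ge(n/4)^{s/3}$. This gives (2), because $n/4\ge n^{9/10}$.

**The count.** Let $s$ and $t$ be the largest sizes of supports in $A$ and $B$ respectively, and put $r=s+t$. By (2),

$$n^{3r/10}\le|A||B|\le|G|^{1/4}\le n^{n/4}, \tag{3}$$

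so $r\le5n/6$.

Call $(a,b)$ *good* if $a$ and $b$ have disjoint supports. The support of a random conjugate of $b$ is a uniformly random set of a fixed size at most $t$. It avoids the support of $a$ with probability at least $((n-r)/n)^t\ge6^{-r}$.

If $z=ab$ with $(a,b)$ good, then $a$ is the product of some of the nontrivial cycles of $z$. There are at most $r$ such cycles, so $z$ arises from at most $2^r$ good pairs. By (1) and (3),

$$|AB|\ge12^{-r}|A||B|\ge(|A||B|)^{1-12/\log_2n},$$

since $\frac{10}3\log_212<12$. ∎

## 3. Classical groups

Let $V=\mathbb F_q^n$ be the natural module, with $n\ge160$. In the unitary case $q$ is thus a square. The space $V$ carries the zero form, or a nondegenerate unitary, symplectic or quadratic form. We regard odd-dimensional orthogonal groups in characteristic 2 as symplectic groups, so every quadratic form considered has a nondegenerate polar form.

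Let $I$ be the isometry group $\mathrm{GL}$, $\mathrm{GU}$, $\mathrm{Sp}$ or $\mathrm O$, and let $S$ be its normal subgroup $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$. Then $G$ is the image of $S$ in $\mathrm{PGL}(V)$. We use three textbook facts [KL, Chapter 2].

- The index $|I:S|$ is at most $q^2$.
- $V$ has a totally singular subspace $T_0$, that is, one on which the form vanishes, with $\dim T_0\ge n/2-1$.
- (Witt's theorem.) Every isometry between subspaces of $V$ extends to an element of $I$.

The first lemma replaces multiple transitivity.

**Lemma 3.** *Let $w_1,\dots,w_d\in V$ be linearly independent, with $d\le n/10+2$. There is a subspace $T$ with $\dim T\ge n/4+3$ such that, for all $u_1,\dots,u_d\in T$, some $g\in I$ satisfies $gw_i=w_i+u_i$ for every $i$.*

*Proof.* Let $W$ be the span of the $w_i$, and let $T$ be a complement to $T_0\cap W^\perp\cap W$ in $T_0\cap W^\perp$. Then

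$$\dim T\ge n/2-1-2d\ge3n/10-5\ge n/4+3.$$

The linear map $w_i\mapsto w_i+u_i$ is injective because $T\cap W=0$. It preserves the form because $T$ is totally singular and perpendicular to $W$. Apply Witt's theorem. ∎

Taking $d=1$ and using $|I:S|\le q^2$, we see that

$$\text{every $S$-orbit on $V\setminus\{0\}$ or $V^*\setminus\{0\}$ has size at least }q^{n/4}. \tag{4}$$

For the dual space, note that a nondegenerate form gives an $S$-equivariant bijection $V\to V^*$, and that $\mathrm{SL}(V)$ is transitive on $V^*\setminus\{0\}$.

For $x\in G$, let $\nu(x)$ be the least value of $\operatorname{rank}(\tilde x-1)$ over all representatives $\tilde x\in\mathrm{GL}(V)$ of $x$. The next lemma is proved in the same way as (2).

**Lemma 4.** *For every $x\in G$ we have $|x^G|\ge q^{n\nu(x)/80}$.*

*Proof.* We may assume that $s=\nu(x)\ge1$. Fix a representative $\tilde x$ and put $k=\lceil s/20\rceil$. We first choose $v_1,\dots,v_k$ so that the $2k$ vectors $v_i,\tilde xv_i$ are linearly independent.

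Suppose that $j<k$ pairs have been chosen. Let $W$ be their span, and write $V=W\oplus U$. If no further pair can be added, then every nonzero vector of $U$ is an eigenvector of the composite

$$U\xrightarrow{\ \tilde x\ }V\longrightarrow V/W\cong U.$$

This composite is then a scalar $\lambda$, so $(\tilde x-\lambda)U\subseteq W$. Hence

$$\operatorname{rank}(\tilde x-\lambda)\le2\dim W=4j<s.$$

This contradicts the definition of $s$ if $\lambda\ne0$, and the invertibility of $\tilde x$ if $\lambda=0$. So $k$ pairs can be chosen.

Apply Lemma 3 to these $2k\le n/10+2$ vectors. For any $u_1,\dots,u_k\in T$, some $g\in I$ fixes each $v_i$ and sends $\tilde xv_i$ to $\tilde xv_i+u_i$. Then

$$g\tilde xg^{-1}v_i=\tilde xv_i+u_i.$$

Thus $\tilde x$ has at least $|T|^k\ge q^{kn/4+3}$ conjugates under $I$. Passing to $S$ loses a factor of at most $q^2$, and factoring out scalars loses a factor of at most $q$. Therefore $|x^G|\ge q^{kn/4}\ge q^{ns/80}$. ∎

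### Proof of Theorem 2(ii)

Let $s$ and $t$ be the maxima of $\nu$ on $A$ and $B$ respectively, and put $r=s+t$. We may assume $r\ge1$, since otherwise $A=B=\{1\}$. Lemma 4 gives $q^{nr/80}\le|A||B|\le q^{2\delta n^2}$. Consequently

$$r\le160\,\delta n\le n/5,\qquad q^{r^2}\le(|A||B|)^{12800\,\delta}. \tag{5}$$

An element with $\nu<n/2$ has a *unique* representative $1+X$ with $\operatorname{rank}X<n/2$, because two such representatives are proportional and have a common nonzero fixed vector. We identify the element with this matrix. The identification respects conjugation by $S$. For $a=1+X\in A$ and $b=1+Y\in B$, the matrix product is $1+Z$, where

$$Z=Xb+Y=X+aY.$$

Since $\operatorname{rank}Z\le r<n/2$, this product is the chosen representative of $ab$.

Call $(a,b)$ *good* if the column spaces of $X$ and $Y$ intersect trivially and their row spaces also intersect trivially.

**At least half of the pairs are good.** Replace $b$ by $gbg^{-1}$, with $g\in S$ uniformly random. This replaces $\operatorname{im}Y$ by $g(\operatorname{im}Y)$. By (4), a given nonzero vector of $\operatorname{im}Y$ is sent into $\operatorname{im}X$ with probability at most $q^{s-n/4}$. So the column spaces intersect nontrivially with probability at most

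$$q^{r-n/4}\le q^{-n/20}<1/4.$$

The same argument in $V^*$ applies to the row spaces.

**Each product comes from at most $q^{r^2}$ good pairs.** Let $(a,b)$ be good.

- If $Zv=0$ for a column vector $v$, then $Yv=-Xbv$ lies in both column spaces, so $Yv=0$.
- If $fZ=0$ for a row vector $f$, then $fX=-faY$ lies in both row spaces, so it is zero. Thus $fa=f$, and $fY=faY=0$.

These statements say that $\ker Z\subseteq\ker Y$ and $\operatorname{im}Y\subseteq\operatorname{im}Z$. So, given $Z$, the matrix $Y$ is determined by a linear map $V/\ker Z\to\operatorname{im}Z$. Both spaces have dimension at most $r$. There are therefore at most $q^{r^2}$ choices for $b$, and $b$ together with the product determines $a$.

By (1) and (5),

$$|AB|\ge\frac{|A||B|}{2q^{r^2}}\ge q^{-2r^2}|A||B|\ge(|A||B|)^{1-25600\,\delta}.\qquad∎$$

## 4. Proof of Theorem 1(a) and (c)

For small enough $\delta$, Theorem 2 gives (a) for classical groups of dimension at least 160 and for alternating groups of degree at least some $N(\varepsilon)$. By the classification, there remain the groups of Lie type of bounded rank and finitely many other groups.

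A simple group of Lie type of bounded rank over $\mathbb F_q$ has order $q^{O(1)}$. Its proper subgroups have index at least $\max(2,c_0q)$, for an absolute constant $c_0>0$ [KL, Tables 5.2.A and 5.3.A]. So, after decreasing $\delta$, every nontrivial class in each remaining group has more than $|G|^\delta$ elements. For these groups the hypothesis forces $A=B=\{1\}$. This proves (a).

For (c) we use [LS, Theorem 1.1]: there is an absolute constant $c$ such that $A^m=G$ whenever $A$ is a normal subset of a finite simple group $G$ with $|A|>1$ and $m\ge c\log|G|/\log|A|$.

Take $\delta$ from (a) for $\varepsilon/2$, and put $m=\lceil c/\delta\rceil$. If $|A|\le|G|^\delta$, then $|A^2|\ge|A|^{2-\varepsilon}$, the empty set being a trivial case. Otherwise $A^m=G$. ∎

The version for $k$ factors [LSS, Corollary 1.4] also follows. Take $\delta$ from (a) for $\varepsilon/k$. If $A_1,\dots,A_k$ are normal subsets of size at most $|G|^{\delta/k}$, then $k-1$ applications of (a) give $|A_1\cdots A_k|\ge(|A_1|\cdots|A_k|)^{1-\varepsilon}$.

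## 5. Proof of Theorem 1(b)

As in Section 4, we need only consider the groups in Theorem 2. We keep the notation of its proof, with $r\ge1$, and show that $AB$ consists of few classes.

**Alternating groups.** Elements of $AB$ move at most $r\le n-2$ points. Each commutes with a transposition, so its class is determined by its cycle type. An integer $i\ge1$ has at most $2^{i-1}$ partitions, so there are at most $2^r$ possible types. By (3), $2^r\le(|A||B|)^{4/\log_2n}$. Hence some class in $AB$ has size at least $(|A||B|)^{1-16/\log_2n}$.

**Classical groups.** Let $z=1+Z\in AB$. Choose a subspace $W$ of dimension $2r$ containing $\operatorname{im}Z$ and a complement to $\ker Z$. Then $W$ is $z$-invariant and $V=W+\ker Z$. In some basis of $W$, record the matrix of $z|_W$ and the coefficients of the form on $W$. There are at most $q^{8r^2}$ possible records. We claim that the record determines $z$ up to conjugacy under $I$.

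In the linear case this holds because $z=z|_W\oplus1$, with respect to a complement to $W$ inside $\ker Z$.

In the other cases $z$ multiplies the form by a scalar. That scalar is 1, since $z$ fixes pointwise a subspace of dimension greater than $n/2$, on which the form cannot vanish. So $z$ is an isometry, and

$$\ker Z=(\operatorname{im}Z)^\perp=(ZW)^\perp.$$

As $V=W+\ker Z$, the pair $(W,z|_W)$ determines $z$. The claim now follows from Witt's theorem.

Since $|I:S|\le q^2$, the set $AB$ consists of at most $q^{8r^2+2}\le q^{10r^2}$ classes of $G$. We showed that $|AB|\ge q^{-2r^2}|A||B|$. By (5), some class in $AB$ therefore has size at least

$$q^{-12r^2}|A||B|\ge(|A||B|)^{1-153600\,\delta}.\qquad∎$$

## 6. The asymmetric inequality

This section is not needed for Theorem 1. Theorem 1.1 of [DMP] states that for every $\varepsilon>0$ there is $\delta>0$ such that

$$|AB|\ge|A||B|^{1-\varepsilon} \tag{6}$$

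whenever $B$ is normal, $A$ is arbitrary and $|A|,|B|\le|G|^\delta$. Our count recovers this for groups of Lie type. For alternating groups it is false, even when $A$ is normal.

**Groups of Lie type.** We may assume that $A\ne\emptyset$ and $|B|>1$ and, as in Section 4, that $G$ is classical with $n\ge160$.

Suppose first that $A$ is normal. In Section 3, the map $V/\ker Z\to\operatorname{im}Z$ induced by $Y$ has rank at most $t$. It factors through $\mathbb F_q^t$, so there are at most $q^{2rt}$ choices for it. By (5) and Lemma 4,

$$2q^{2rt}\le q^{3rt}\le|B|^{38400\,\delta}.$$

Thus (1) gives (6) for normal $A$.

For arbitrary $A$ we follow the last step of [DMP]. Let $\delta_1$ work for normal sets and $\varepsilon/2$, and put $\delta=\delta_1/(1+2/\varepsilon)$. Take the least $k\ge1$ with $|A|\le|B|^{\varepsilon k/2}$. Then $|B|^k\le|G|^{\delta_1}$, so iterating the normal case gives $|B^k|\ge|B|^{k(1-\varepsilon/2)}$. The Plünnecke inequality for a normal set $B$ [GPSS, Theorem 4.3] gives $|B^k|\le(|AB|/|A|)^k|A|$. Together these inequalities yield (6).

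**Alternating groups.** Let $\ell(x)$ be the least number of transpositions with product $x$. The number of permutations of $n$ points with $\ell=i$ is the Stirling number $e_i$, the $i$th elementary symmetric function of $1,\dots,n-1$. Hence

$$(i+1)e_{i+1}\le e_1e_i\le n^2e_i.$$

Let $j$ be the least even integer with $j\ge n^{3/4}$. In $G=\mathrm{Alt}(n)$, take $A=\{x\in G:\ell(x)\le j\}$, and let $B$ be the class of 3-cycles. Then $|A|\le n^{2j}$ and $|B|\sim n^3/3$, so both sets have size $|G|^{o(1)}$. Every element of $AB\setminus A$ has $\ell=j+2$, and therefore

$$|AB|\le|A|+e_{j+2}\le(1+n^4/j^2)|A|\le(1+n^{5/2})|A|.$$

So (6) fails for every fixed $\varepsilon<1/6$ once $n$ is large. The corresponding error in [DMP] is the upper bound in Proposition 2.3, which fails for 3-cycles. In particular, the conclusion of Theorem 1(a) cannot be replaced by (6) for all finite simple groups.

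## References

Statements and numbering in [LSS], [DMP] and [LT] refer to the arXiv versions.

[DMP] D. Dona, A. Maróti and L. Pyber, *Growth of products of subsets in finite simple groups*, arXiv:2401.12128.

[GPSS] N. Gill, L. Pyber, I. Short and E. Szabó, *On the product decomposition conjecture for finite simple groups*, Groups Geom. Dyn. 7 (2013), 867–882.

[KL] P. Kleidman and M. W. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, LMS Lecture Note Series 129, Cambridge University Press, 1990.

[LS] M. W. Liebeck and A. Shalev, *Diameters of finite simple groups: sharp bounds and applications*, Ann. of Math. 154 (2001), 383–406.

[LSS] M. W. Liebeck, G. Schul and A. Shalev, *Rapid expansion in finite simple groups*, arXiv:1510.03740; published as *Rapid growth in finite simple groups*, Trans. Amer. Math. Soc. 369 (2017), 8765–8779.

[LT] M. Larsen and P. H. Tiep, *Uniform character bounds for finite classical groups*, arXiv:2403.09046.

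[MS] G. Marsaglia and G. P. H. Styan, *When does rank(A+B) = rank(A) + rank(B)?*, Canad. Math. Bull. 15 (1972), 451–452.

[Sh] A. Shalev, *Word maps, conjugacy classes, and a noncommutative Waring-type theorem*, Ann. of Math. 170 (2009), 1383–1416.
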